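# Quantum phase transitions of the modulated Jaynes-Cummings model with counter-rotating terms of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency modulation turns a quantum Rabi model into an effective anisotropic Rabi model with deep-strong coupling. Liu and Huang obtained the quantum phase transitions of the Jaynes-Cummings (JC) model in this way by making the counter-rotating terms negligible. We prove that this restriction can be removed. For any unequal rotating and counter-rotating couplings, the ground state passes through infinitely many first-order transitions, exactly one on each positive energy baseline. At each of them the parity flips and the photon number jumps upward. This establishes a cascade that Chen, Duan, Braak, and Chen inferred from a numerically checked conjecture. We also give an exact rational parametrization of every phase boundary, two-sided bounds on the critical couplings, and their asymptotic form. The high transitions are shifted from their JC positions by a term proportional to the square root of the anisotropy. Finally, we find the threshold above which a Stark term terminates the cascade.

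## I. Introduction

A quantum phase transition (QPT) is a nonanalytic change of the ground state under variation of a control parameter [1]. For one atom and one cavity mode, a continuous QPT appears when the ratio of their frequencies diverges [2]. At a finite ratio, first-order QPTs can still occur through level crossings. The JC model has infinitely many of them in the deep-strong coupling regime [3].

To reach this regime, Liu and Huang [4] modulated the atomic frequency of a Rabi model. Averaging over the drive gives an anisotropic Rabi model, which they reduced to a JC model by a second rotating-wave approximation. They kept the effective counter-rotating coupling below about 1% of the effective sum frequency and obtained ground states with up to six excitations. A later study applied the modulation to the superradiant transition of the anisotropic model [5].

Less has been proved once the counter-rotating terms are retained. Degeneracies can occur only on certain energy baselines, labeled by $n=0,1,\dots$, where they obey polynomial constraints [6,7]. The ground-state crossing with $n=0$ is known exactly [6–8] and has been observed [9]. The isotropic model has no ground-state crossing [10]. Ying [11] found further crossings by numerical diagonalization.

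The closest work is that of Chen, Duan, Braak, and Chen [12], who predicted an infinite cascade for every anisotropy. They pointed out that a level can also pass a baseline without becoming degenerate. Their conclusion rests on the conjecture that such passages always precede the last degeneracy on that baseline, which they checked numerically and left unproved.

In this paper, we prove that conjecture for every $n\ge1$ and determine the whole ground-state phase diagram. We show that each of these baselines carries exactly one transition and that it is of first order (Result 1). We then construct all the boundaries explicitly (Result 2) and derive their asymptotic positions (Result 3). Last, we bound the error of averaging over the drive and find how large a Stark term the cascade tolerates (Result 4).

## II. Model and Hamiltonian

The modulated Rabi model of Ref. [4] is ($\hbar=1$)

$$H_{\rm lab}(t)=\tfrac12[\omega_0+\xi\nu\cos\nu t]\sigma_z+\omega_ca^\dagger a+g(a+a^\dagger)\sigma_x .$$

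Choose a positive integer $m$ and move to the frame defined by
$\exp\{-\tfrac i2[m\nu t(a^\dagger a+\sigma_z/2)+\xi\sigma_z\sin\nu t]\}$. The Hamiltonian becomes exactly

$$H_{\rm rot}(t)=\tilde\omega_ca^\dagger a+\Delta\sigma_z+g\left[e^{i\xi\sin\nu t}\sigma_+(a+e^{im\nu t}a^\dagger)+{\rm H.c.}\right],\tag{1}$$

where $\tilde\omega_c=\omega_c-m\nu/2$, $2\Delta=\tilde\omega_c+\delta$, and $\delta=\omega_0-\omega_c$. Its time average is

$$H=\tilde\omega_ca^\dagger a+\Delta\sigma_z+H_I,\qquad H_I=g_r(a\sigma_++a^\dagger\sigma_-)+g_c(a^\dagger\sigma_++a\sigma_-),\tag{2}$$

with $g_r=gJ_0(\xi)$ and $g_c=gJ_{-m}(\xi)$. As in Ref. [4], the phases refer to the ground state of this effective Hamiltonian. We make no further approximation.

We take $\tilde\omega_c>0$ as the unit of energy and allow any real $\Delta$. Rephasing $a$ and $\sigma_-$ makes both couplings nonnegative. Conjugation by $\sigma_x$ maps $(g_r,g_c,\Delta)$ to $(g_c,g_r,-\Delta)$, and $g_c=0$ is the JC model. For unequal couplings it is therefore enough to treat

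$$0<\lambda\equiv g_c/g_r<1 .$$

We use the abbreviations

$$s=\frac{g_r^2+g_c^2}{2},\quad d=\frac{g_r^2-g_c^2}{2},\quad p=g_rg_c,\quad G=g_r+g_c,\quad \kappa=d-\Delta .$$

With $M=g_r\sigma_++g_c\sigma_-$, we have $M^2=p$ and $MM^{\mathsf T}=s+d\sigma_z$. Hence

$$H+s=(a^\dagger+M)(a+M^{\mathsf T})-\kappa\sigma_z .\tag{3}$$

The condition $\kappa=0$ is the supersymmetric line of Ref. [8].

The spectrum of $H$ is discrete, because $H_I$ is infinitesimally bounded relative to $a^\dagger a$. The parity $\Pi=-\sigma_z(-1)^{a^\dagger a}$ is conserved. Its two sectors are the chains $|g,0\rangle,|e,1\rangle,|g,2\rangle,\dots$ and $|e,0\rangle,|g,1\rangle,|e,2\rangle,\dots$

On each chain $H$ is tridiagonal with positive off-diagonal elements. An eigenvector is fixed by its first component, so the levels of each sector are simple. They and their eigenvectors depend analytically on the parameters [13]. Replacing the $k$th component of a vector by $(-1)^k$ times its modulus cannot raise the energy. The lowest state of each sector thus has the form

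$$|\psi_\pm\rangle=\sum_{k\ge0}(-1)^kf_k\,|\sigma_k,k\rangle,\qquad f_k\ge0,\tag{4}$$

where $\sigma_k$ is the atomic state at site $k$ of the chain.

Let $E_\pm$ be the energies of these states and $E=\min(E_+,E_-)$. We define the shifted energies

$$x_\pm=E_\pm+s,\qquad x=E+s .$$

The $n$th baseline is the energy $n-s$.

## III. Deep-strong coupling with counter-rotating terms

### A. Degeneracy of the ground state

In the Bargmann representation, $a^\dagger\to z$ and $a\to\partial_z$. The eigenvalue equation reads

$$(z+M)(\partial_z+M^{\mathsf T})\psi=(x+\kappa\sigma_z)\psi ,\tag{5}$$

or equivalently

$$\psi'=\mathcal A\psi,\qquad \mathcal A=-M^{\mathsf T}+\frac{(z-M)(x+\kappa\sigma_z)}{z^2-p},\qquad {\rm tr}\,\mathcal A=\frac{2xz}{z^2-p}.\tag{6}$$

The matrix $\mathcal A$ is bounded at infinity. Every entire solution therefore grows at most exponentially and is a normalizable eigenstate. A level has multiplicity at most two, and it is degenerate precisely when all solutions of Eq. (6) are entire.

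The residues of $\mathcal A$ at $z=\pm\sqrt p$ are

$$R_\pm=\tfrac12(1\mp M/\sqrt p)(x+\kappa\sigma_z).$$

They have rank at most one and trace $x$, so their eigenvalues are $0$ and $x$.

Suppose first that the ground state is degenerate. The Wronskian of two eigenstates is a nonzero multiple of $(z^2-p)^x$ and is entire. Thus $x$ is a nonnegative integer, as is known [6,7]. If $x=0$, the Wronskian is constant. Then $\mathcal A$ has no poles, which forces $\kappa=0$. Conversely, for $\kappa=0$ the operator (3) is nonnegative and annihilates the two columns of $e^{-M^{\mathsf T}z}$.

Now suppose that $x=n$ is a positive integer. Since $n+j-R_-$ is invertible for all integers $j\ge1$, the Frobenius method gives a nonzero holomorphic solution near $z=-\sqrt p$ that vanishes there to order $n$. On the other hand, Eq. (4) shows that a ground state of definite parity satisfies

$$\psi(-\sqrt p)=\sum_k\frac{f_k\,p^{k/2}}{\sqrt{k!}}\,|\sigma_k\rangle\ne0 .$$

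These two solutions are independent, so all solutions are holomorphic at $-\sqrt p$. The symmetry $\psi(z)\to\sigma_z\psi(-z)$ gives the same conclusion at $+\sqrt p$. All solutions are therefore entire. We have shown that

$$\text{the ground state is degenerate}\iff \kappa=0\ \text{ or }\ x\in\{1,2,\dots\}.\tag{7}$$

### B. Growth of the shifted energy

We first bound $x$ with coherent states, following Hepp and Lieb [14]. Define the $2\times2$ matrix

$$h(\alpha)=|\alpha|^2+\Delta\sigma_z+\alpha M+\alpha^*M^{\mathsf T}.$$

Then $\langle\alpha|H|\alpha\rangle=h(\alpha)$ and

$$H=\int\frac{d^2\alpha}{\pi}\,[h(\alpha)-1]\otimes|\alpha\rangle\langle\alpha| .$$

Let $E_{\rm cl}$ be the minimum over $\alpha$ of the lower eigenvalue of $h(\alpha)$. The two identities give $E_{\rm cl}-1<E\le E_{\rm cl}$. The first inequality is strict because the minimum is attained only on a set of measure zero.

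The minimum occurs for real $\alpha$, where the eigenvalue is $\alpha^2-(\Delta^2+G^2\alpha^2)^{1/2}$. If $|\Delta|\le G^2/2$, then $E_{\rm cl}=-G^2/4-\Delta^2/G^2$. Otherwise $E_{\rm cl}=-|\Delta|$, which exceeds that expression and is below $-s$. In both cases,

$$X-1<x\le\max(X,0),\qquad X\equiv\frac{d^2-\Delta^2}{G^2}=\frac{(g_r-g_c)^2}{4}-\frac{\Delta^2}{G^2}.\tag{8}$$

Next, let $\psi$ be a normalized ground state with mean photon number $\bar n$. The commutator $[a,H]=a+M^{\mathsf T}$ gives the pull-through identity

$$(a+M^{\mathsf T})\psi=-(H-E)\,a\psi .\tag{9}$$

Taking the scalar product with $a\psi$ and using $H-E\ge0$, we obtain

$$2\bar n+\langle H_I\rangle\le0 .\tag{10}$$

Consider also

$$Y\equiv\bar n+\langle H_I\rangle+s=x-\Delta\langle\sigma_z\rangle .$$

This is the expectation value of $H+s$ with $\Delta$ set to zero. The lower bound in Eq. (8) therefore gives $Y>(g_r-g_c)^2/4-1\ge X-1$. If $x\ge1$, the upper bound gives $X\ge1$, and so $Y>0$.

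We now follow a path

$$g_r,g_c\propto\tau,\qquad \Delta=\Delta_0+\Delta_1\tau,\qquad 0<\tau<\infty,\tag{11}$$

with either $\Delta_1=0$ or $|\Delta_0|\le1$. A dot denotes $\tau\,d/d\tau$. For a branch $x_\pm$ that equals $x$, the Hellmann-Feynman theorem and Eq. (10) yield

$$\begin{aligned}\dot x_\pm&=\langle H_I\rangle+2s+(\Delta-\Delta_0)\langle\sigma_z\rangle\\ &\ge 2Y+(\Delta-\Delta_0)\langle\sigma_z\rangle=Y+x-\Delta_0\langle\sigma_z\rangle .\end{aligned}\tag{12}$$

Suppose $x\ge1$. The second line equals $2Y$ if $\Delta_1=0$, and it is at least $Y$ if $|\Delta_0|\le1$. In either case it is positive.

Thus $x$ increases strictly once it has reached $1$. It starts from $-|\Delta_0|$ and tends to infinity by Eq. (8). Hence it takes each value $n\ge1$ exactly once along the path.

### C. Order of the transitions

It remains to exclude that the two levels merely touch. Near a point with $x=n\ge1$, let $W(z)=\det(\psi_+,\psi_-)$. Equation (6) gives

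$$W'=\frac{2x_+z}{z^2-p}\,W+(x_--x_+)\det\!\left[\psi_+,(z+M)^{-1}\psi_-\right].$$

Divide by $2\pi iW$ and integrate over a fixed small circle around $\sqrt p$. At the degeneracy $W\propto(z^2-p)^n$, so $W$ has no zero on the circle. The left side is an integer and remains equal to $n$ for nearby parameters. Therefore

$$x_+-n=O(|x_+-x_-|).$$

Since $\dot x_+>0$, this implies $\dot x_+\ne\dot x_-$. The levels cross with different slopes.

On the path with $\Delta_0=0$, the first line of Eq. (12) reads $\dot x_\pm=x+s-\bar n_\pm$. The branch that becomes the ground state for $x>n$ has the smaller slope. It therefore has the strictly larger photon number.

At $\kappa=0$ the two ground states are, up to normalization,

$$\begin{aligned}\psi_+&=\cosh(\sqrt p\,z)|g\rangle-\sqrt\lambda\sinh(\sqrt p\,z)|e\rangle,\\ \psi_-&=\sinh(\sqrt p\,z)|g\rangle-\sqrt\lambda\cosh(\sqrt p\,z)|e\rangle .\end{aligned}$$

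Their ratios of upper to lower atomic population are $\lambda\tanh p$ and $\lambda\coth p$. Hence $\langle\sigma_z\rangle_->\langle\sigma_z\rangle_+$. Both states are annihilated by $a+M^{\mathsf T}$, so

$$\dot x_\pm=-\dot\kappa\langle\sigma_z\rangle_\pm,\qquad \bar n_\pm=s+d\langle\sigma_z\rangle_\pm .$$

The same conclusions follow whenever $\dot\kappa>0$.

Finally, the parity at weak coupling is $+1$ for $\Delta>0$ and $-1$ for $\Delta<0$. Only in the first case is $\kappa=0$ crossed as the coupling grows. This fixes the parity of every phase, and the case $\Delta=0$ follows by continuity. At $x=n\ge1$, Eq. (8) gives $n\le X<n+1$, which can be solved for $g_r^2$. We collect these conclusions.

**Result 1.** *Fix $0<\lambda<1$ and any real $\Delta$, and increase $g_r$. The ground state is degenerate exactly at an infinite sequence $g_r=\gamma_1<\gamma_2<\cdots$ and, if $\Delta>0$, at $\gamma_0=[2\Delta/(1-\lambda^2)]^{1/2}<\gamma_1$. At $\gamma_n$ the energy is $n-s$, its slope is discontinuous, and the photon number jumps upward. The parity is $(-1)^{n+1}$ for $\gamma_n<g_r<\gamma_{n+1}$. For $n\ge1$,*

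$$\Gamma(n)\le\gamma_n^2<\Gamma(n+1),\qquad \Gamma(j)=\frac{2}{(1-\lambda)^2}\left[j+\sqrt{j^2+\Delta^2\frac{(1-\lambda)^2}{(1+\lambda)^2}}\right].\tag{13}$$

For $g_r>\gamma_n$ with $n\ge1$, every level lies above the $n$th baseline. Thus $\gamma_n$ is the last degeneracy on that baseline, and every nondegenerate passage precedes it. This proves the conjecture of Ref. [12] for all $n\ge1$. The case $\lambda>1$ follows by conjugation with $\sigma_x$.

## IV. Phase boundaries and their manipulation

### A. Exact boundaries

We now connect the $n$th baseline to the solvable case $x=\kappa=0$. The step used here is a Darboux transformation of Schlesinger type [15]. Isomonodromy methods were applied to the isotropic Rabi model in Ref. [16].

Take Eq. (5) with $x=k$ and $\kappa\ne\pm k$, and allow complex couplings. Choose a diagonal matrix $C$ with $C^2=k+\kappa\sigma_z$, and set

$$\tilde M=C^{-1}MC,\qquad \phi=C^{-1}(\partial_z+M^{\mathsf T})\psi .$$

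Then $C\psi=(z+\tilde M)\phi$ and $(\partial_z+\tilde M^{\mathsf T})(z+\tilde M)\phi=C^2\phi$. Commuting the two factors shows that $\phi$ solves Eq. (5) with

$$\tilde x=k-1,\quad \tilde g_r^2=g_r^2\,\frac{k-\kappa}{k+\kappa},\quad \tilde g_c^2=g_c^2\,\frac{k+\kappa}{k-\kappa},\quad \tilde\kappa=\kappa+\tilde g_r^2-\tilde g_c^2 .\tag{14}$$

If all solutions $\phi$ are entire, then so are all solutions $\psi$.

We run this map backward, writing $g_r^2=-u_k$ and $g_c^2=-v_k$ at level $k$. Choose $u_0>p\ge0$, set $\kappa_0=0$, and iterate

$$v_k=\frac{p^2}{u_k},\qquad \kappa_{k+1}=\kappa_k+u_k-v_k,\qquad u_{k+1}=u_k\,\frac{k+1+\kappa_{k+1}}{k+1-\kappa_{k+1}} .\tag{15}$$

We say that the sequence *exits at* $n\ge1$ if $\kappa_k<k$ for $1\le k<n$ and $\kappa_n>n$. In that case $u_k>p$ for $k<n$, while $u_n<-p$. The parameters

$$g_r=\sqrt{-u_n},\qquad g_c=p/g_r,\qquad \Delta=\tfrac12(g_r^2-g_c^2)-\kappa_n\tag{16}$$

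are then real, with $g_r>g_c$. By Eq. (14), they give a doubly degenerate level on the $n$th baseline. We must show that this level is the ground state and that the whole boundary is obtained.

*Range of the parameters.* Fix $p$. By induction on $k$, the values of $u_0$ with $\kappa_j<j$ for all $1\le j\le k$ form an interval $(p,w_k)$, where $w_0=\infty$. On this interval $u_k$ increases strictly from $p$ to $\infty$, and $\kappa_{k+1}$ increases strictly from $0$ to $\infty$. For the induction step, define $w_{k+1}$ by $\kappa_{k+1}=k+1$ and apply Eq. (15).

The sequence thus exits at $n$ exactly for $w_n<u_0<w_{n-1}$. In this range $\kappa_n$ covers $(n,\infty)$ once. By strict monotonicity, $u_0$ is a continuous function of $(p,\kappa_n)$ on the connected set $[0,\infty)\times(n,\infty)$.

*A sum rule.* Define

$$y_k=u_k+v_k-2p,\qquad S_k=\sum_{j=0}^{k-1}y_j .$$

Equation (15) gives $k(u_k-u_{k-1})=\kappa_k(u_k+u_{k-1})$ and $k(v_k-v_{k-1})=-\kappa_k(v_k+v_{k-1})$. Their sum is

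$$k(y_k-y_{k-1})=\kappa_k(\kappa_{k+1}-\kappa_{k-1}).\tag{17}$$

Summing over $k$, we find

$$\kappa_k\kappa_{k+1}=ky_k-S_k\qquad(0\le k\le n).\tag{18}$$

*The level is the ground state.* For $p=0$ we have $y_k=u_k$ and $S_k=\kappa_k$. With $\kappa=\kappa_n>n$, Eq. (18) then gives $g_r^2=\kappa(\kappa+1)/(\kappa-n)$. The JC block of $H+s-n$ with $k\ge1$ excitations is

$$\begin{pmatrix}k-1-n+g_r^2-\kappa&g_r\sqrt k\\ g_r\sqrt k&k-n+\kappa\end{pmatrix}.$$

Its diagonal is positive and its determinant is $(k-n)(k-n-1)\ge0$. The remaining state $|g,0\rangle$ has eigenvalue $\kappa-n>0$. Hence no level lies below the baseline at $p=0$.

Throughout the connected parameter set, the baseline level has multiplicity exactly two. No other level can pass through it, so it remains the ground state.

*The whole boundary is obtained.* For $p>0$, consider the continuous map $(p,\kappa_n)\mapsto(\lambda,\Delta)$ into the strip $(0,1)\times\mathbb R$. It is injective, because $(\lambda,\Delta)$ fixes $g_r=\gamma_n$ and hence $p$ and $\kappa_n$. By invariance of domain, its image is open.

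Now take image points that converge within the strip. By Eq. (13), a subsequence of the pairs $(p,\kappa_n)$ converges, with limits $p>0$ and $\kappa_n\ge n$. The limit $\kappa_n=n$ is impossible, since $g_r^2\ge p(\kappa_n+n)/(\kappa_n-n)$ would diverge. The image is therefore also closed, and it equals the strip.

**Result 2.** *For $g_r>g_c>0$ and $n\ge1$, the $n$th phase boundary consists exactly of the points (16) for which $u_0>p>0$ and the sequence (15) exits at $n$. On it, $g_r^2$, $g_c^2$, and $\Delta$ are explicit rational functions of $(p,u_0)$.*

For example, $p=1$ and $u_0=2$ give $\kappa_1=3/2$. The point $g_r^2=10$, $g_c^2=1/10$, $\Delta=69/20$ therefore lies on the boundary $n=1$.

### B. Critical couplings

At the last step, $y_n=-G^2$ and $\kappa_{n+1}=-(d+\Delta)$. Equation (18) becomes

$$S_n=d^2-\Delta^2-nG^2=G^2(X-n).\tag{19}$$

To evaluate $S_n$, define $b_k$ by $\kappa_k^2=S_k(S_k+4b_k)$. Since

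$$(\kappa_{k+1}-\kappa_k)^2=y_k(y_k+4p),\tag{20}$$

we have $b_1=p$. For $1\le k<n$, where $y_k>0$, define $c_k$ and $\rho_k>0$ by

$$S_k+2c_k=2p+\frac{\kappa_k(\kappa_{k+1}-\kappa_k)}{y_k},\qquad \rho_k^2=p\left(p+\frac{\kappa_k\kappa_{k+1}}{y_k}\right)=p\left(p+k-\frac{S_k}{y_k}\right).$$

Thus $p<\rho_k<r_k$, where $r_k\equiv\sqrt{p(p+k)}$.

Equation (20) gives $\kappa_{k+1}^2-\kappa_k^2=y_k(y_k+2S_k+4c_k)$ and $(S_k+2c_k)^2=\kappa_k^2+4\rho_k^2$. In terms of $b_k$, these read

$$b_{k+1}=\frac{S_kb_k+y_kc_k}{S_k+y_k},\qquad c_k^2+S_kc_k=S_kb_k+\rho_k^2 .$$

If $b_k>0$, then $S_k+2c_k>\kappa_k>S_k$, so $c_k>0$. The second relation can be written as $c_k-\rho_k=S_k(b_k-\rho_k)/(S_k+c_k+\rho_k)$. Inserting it into the first gives

$$b_{k+1}-\rho_k=(1-\eta_k)(b_k-\rho_k),\qquad \eta_k=\frac{y_k}{S_k+y_k}\,\frac{c_k+\rho_k}{S_k+c_k+\rho_k}\in(0,1).\tag{21}$$

So $b_{k+1}$ lies between $b_k$ and $\rho_k$. By induction, $p\le b_n\le r_{n-1}$.

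Now let $n\to\infty$ at fixed $\lambda$ and $\Delta$. By Eq. (13), $p/n$ is bounded above and away from zero. Equations (17) and (20) imply $k(y_k-y_{k-1})\ge4py_{k-1}$ for $1\le k<n$. The $y_k$ therefore grow at least by the factor $1+4p/n$ per step, and

$$S_k/y_k\le n/(4p)=O(1).$$

Moreover, $S_k\le S_n<G^2$, and $p/G^2$ is constant. It follows that $\eta_k\ge\eta>0$ and $\rho_k=r_k+O(1)$, uniformly in $k$ and $n$.

Since $r_{k+1}-r_k\le\frac12$, Eq. (21) gives

$$|b_{k+1}-r_{k+1}|\le(1-\eta)|b_k-r_k|+O(1).$$

Starting from $|b_1-r_1|\le\frac12$, we obtain $b_n=r_n+O(1)$.

Finally, $n=X+O(1)$ implies $p+n=G^2/4+O(1)$, so $2b_n=G\sqrt p+O(1)$. Using $\kappa=d+O(1)$ and $d^2+G^2p=G^4/4$, we find

$$S_n=\sqrt{\kappa^2+4b_n^2}-2b_n=\tfrac12G^2-G\sqrt p+O(1).$$

Combining this with Eq. (19) proves the following.

**Result 3.** *On the $n$th boundary, $n\ge1$,*

$$d^2-\Delta^2-nG^2=\sqrt{(d-\Delta)^2+4b^2}-2b\quad\text{for some } b \text{ with }\ p\le b\le\sqrt{p(p+n-1)} .\tag{22}$$

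*For fixed $0<\lambda<1$ and $\Delta$, as $n\to\infty$,*

$$\gamma_n^2=\frac{4}{(1-\lambda)^2}\left[n+\frac12-\frac{\sqrt\lambda}{1+\lambda}\right]+O(1/n).\tag{23}$$

The interval for $b$ reduces to a point in two cases. For $p=0$, Eq. (22) gives the JC values $\gamma_n^2=2n+1+\sqrt{4n(n+1)+\delta^2}$ used in Ref. [4]. For $n=1$, it gives the known constraint [12]

$$4s=d^2-\Delta^2+2+\frac{d+\Delta}{d-\Delta}.\tag{24}$$

The term $\sqrt\lambda$ in Eq. (23) is not analytic at $\lambda=0$, so it is missed by any finite-order expansion in the counter-rotating coupling.

Smallness of $g_c$ alone also does not guarantee the JC phase diagram. At fixed $g_c$ and $\Delta$, Eq. (8) shows that $x$ falls below its JC value by $g_rg_c/2+O(1)$ as $g_r\to\infty$.

### C. Control by the modulation

We now restore units. Fix any amplitude $\xi$ for which $|J_0(\xi)|$ and $|J_m(\xi)|$ are nonzero and unequal, and raise $\nu$ toward $2\omega_c/m$. With $\tau=1/\tilde\omega_c$, the dimensionless couplings are proportional to $\tau$, and

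$$\Delta/\tilde\omega_c=\tfrac12+\tfrac12\delta\tau .$$

This is a path of the form (11) with $|\Delta_0|=\frac12$. For any detuning $\delta$, the effective Hamiltonian therefore has exactly one first-order transition for each $n\ge1$ as $\tilde\omega_c$ decreases through $(0,\infty)$.

At resonance and for $\lambda=|J_m/J_0|<1$, the critical modulation frequencies are

$$\nu_n=\frac2m\left[\omega_c-\frac{g|J_0(\xi)|}{\gamma_n}\right],\qquad n=0,1,2,\dots,$$

with $\gamma_n$ evaluated at the dimensionless value $\Delta=\frac12$. No bound on $g_c/\tilde\omega_c$ is required.

## V. Discussion of the experimental implementation

### A. Accuracy of the time average

The only approximation above is the replacement of Eq. (1) by Eq. (2). We control it with the integration-by-parts method of Ref. [17]. Let $U(t)$ be the exact propagator of Eq. (1), and define

$$F(t)=\int_0^t[H_{\rm rot}(t')-H]\,dt' .$$

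This operator vanishes at multiples of the period $T=2\pi/\nu$. It has the form $\sigma_+(\epsilon_1a+\epsilon_2a^\dagger)+{\rm H.c.}$ For $0\le t\le T$, its coefficients obey $|\epsilon_j|\le2gt(1-t/T)\le\pi g/\nu$.

For a normalized ground state $\psi$ of $H$,

$$\frac{d}{dt}\left[U^\dagger(1-iF)e^{-iEt}\psi\right]=U^\dagger(H_{\rm rot}F-FH)\,e^{-iEt}\psi .$$

Put $\zeta=g/\tilde\omega_c$. Equation (9) gives $\|a\psi\|\le\zeta$. Its analogue $(H-E+2\tilde\omega_c)a^2\psi=-2M^{\mathsf T}a\psi$ gives $\|a^2\psi\|\le\zeta^2$. Hence $\|(a^\dagger a+2)\psi\|\le\zeta^2+3$.

The couplings contribute eight terms to $H_{\rm rot}F-FH$, each quadratic in the ladder operators. The free part contributes two linear terms. At multiples of $T$, integration therefore yields

$$\|U(t)\psi-e^{-iEt}\psi\|\le\frac{2\pi gt}{\nu}\left[4g(\zeta^2+3)+(\tilde\omega_c+2|\Delta|)\sqrt{\zeta^2+1}\right].\tag{25}$$

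Keep $g$, $\xi$, $m$, and the effective frequencies fixed, and increase $\omega_c$ together with $\nu$. The right side then tends to zero. Any prescribed finite number of the phases thus appear as arbitrarily long-lived states of the driven system when the bare ratio $g/\omega_c$ is small enough.

The bound is conservative and does not certify the parameters $g/\omega_c=0.05$ of Ref. [4]. It is also not uniform in $n$, so the infinite cascade is a property of the effective Hamiltonian.

### B. Tolerance to a Stark term

Off-resonant sidebands produce, among other corrections, a Stark term. In units of $\tilde\omega_c$, consider

$$H_\chi=H+\chi\sigma_za^\dagger a,\qquad|\chi|<1 .$$

First-order transitions of this model were studied in Ref. [18]. Let $\Lambda=1+\chi\sigma_z$. For any real $\mathcal E$,

$$\Lambda^{-1/2}(H_\chi-\mathcal E)\Lambda^{-1/2}=H'+s'-j,\qquad j=\frac{\mathcal E+\chi\Delta+s}{1-\chi^2}.$$

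Here $H'$ has the form (2), with $g'_{r,c}=g_{r,c}/\sqrt{1-\chi^2}$ and $\Delta'=\Delta+\chi(j-s')$. Primes denote the corresponding quantities of $H'$. This congruence preserves positivity, parity, and the dimension of the kernel.

Let $x_\chi$ be the value of $j$ at the ground energy of $H_\chi$. For every $j$, the difference $x_\chi-j$ has the same sign as $x'-j$. Taking $j=x_\chi$ shows that Eq. (7) holds with $x_\chi$ and $\kappa'$ in place of $x$ and $\kappa$. It also shows that the parity is $(-1)^{n+1}$ for $n<x_\chi<n+1$ and $n\ge1$.

For fixed $j$ and $g_r\to\infty$,

$$X'=\frac{d'^2-\chi^2s'^2}{G'^2}+O(1).$$

If $|\chi|<d/s$, Eq. (8) gives $x_\chi>j$ eventually for every $j$. Thus $x_\chi\to\infty$.

If $|\chi|>d/s$, the choice $j=1$ gives $x_\chi<1$ at large coupling. A degeneracy then requires $x_\chi=0$ and $d'+\chi s'=\Delta$. The last equation holds for at most one value of $g_r$.

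**Result 4.** *Fix $0<\lambda<1$, $\Delta$, and $|\chi|<1$, and let*

$$\chi_c=\frac{1-\lambda^2}{1+\lambda^2}.$$

*If $|\chi|<\chi_c$, the ground state of $H_\chi$ changes parity infinitely often as $g_r\to\infty$. If $|\chi|>\chi_c$, it is nondegenerate for all sufficiently large $g_r$.*

We do not treat the marginal case $|\chi|=\chi_c$.

### C. Parameters

The superconducting experiment of Ref. [9] observed the transition $n=0$ at $\lambda=0.2$ and, in our units, $\Delta=0.2$. For these values, Eq. (24) and the bounds (13) place the next transition at $\gamma_1^2\approx7.16$. The leading terms of Eq. (23) give $7.05$, whereas the JC formula gives $5.89$.

Higher transitions will be harder to resolve, because the two lowest levels become nearly degenerate at large coupling [12]. Dissipation is not included in our analysis.

## VI. Conclusions

We have determined the ground-state phase diagram of the effective Hamiltonian of the frequency-modulated Rabi model without discarding its counter-rotating terms. An infinite JC-type cascade of first-order QPTs exists whenever the two couplings differ in magnitude. Each positive baseline carries exactly one transition, at which the parity flips and the photon number rises. One rational recursion generates all these boundaries and yields the asymptotic critical couplings. The cascade persists under a Stark term below the threshold $\chi_c$ and terminates above it.
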